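\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{dsfont}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\cst}{\ifmmode\mathrm{C}^*\else{$\mathrm{C}^*$}\fi}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hGG}{\widehat{\GG}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\ot}{\otimes}
\newcommand{\wot}{\,\bar{\otimes}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
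\newcommand{\sK}{\mathsf{K}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Linf}{L^\infty}
\newcommand{\Ltwo}{L^2}
\newcommand{\Lone}{L^1}
\newcommand{\Nphi}{\mathcal{N}_\varphi}

\numberwithin{equation}{section}

\begin{document}

\title{Van Dantzig's theorem for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every non-zero central projection in the \cst-algebra $\C_0(\GG)$ of a locally compact quantum group $\GG$ is shown to be a finite union of cosets of a compact open quantum subgroup. No regularity, amenability or Kac type assumption is made. Thus $\GG$ has a compact open quantum subgroup if and only if $\C_0(\GG)$ has a non-zero unital ideal, and a compact quantum group has no proper open quantum subgroup if and only if its reduced \cst-algebra has no non-trivial central projection. In a totally disconnected coamenable quantum group the compact open quantum subgroups are proved to form a base at the identity.
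\end{abstract}

\maketitle

A locally compact quantum group $\GG$ comes with a von Neumann algebra $\Linf(\GG)$, which describes its measure theory, and a \cst-algebra $\C_0(\GG)$, which describes its topology. The group law is encoded by a coproduct $\Delta$. For classical groups the topology alone already forces the existence of certain subgroups. The basic result of this kind is due to van Dantzig \cite{vD}: a compact open subset of a locally compact group is a finite union of cosets of a compact open subgroup. In particular a totally disconnected group has arbitrarily small compact open subgroups. Much of the structure theory of locally compact groups starts from this fact.

\emph{Open quantum subgroups} were introduced by Kalantar, Kasprzak and Skalski \cite{KKS}, who identified them with the central projections $h\in\Linf(\GG)$ satisfying $\Delta(h)(\I\ot h)=h\ot h$. Projections satisfying this equation had been studied by Landstad and Van Daele for classical groups \cite{LVD1} and for algebraic quantum groups \cite{LVD2}. There are now several criteria for a given closed quantum subgroup to be open (\cite{KKS}, \cite{KKhS}), and a theory of induction from open quantum subgroups \cite{KKSS}. For compact quantum groups, connectedness has been investigated through representation categories in \cite{CDPR}. To our knowledge, however, no general result produces an open quantum subgroup from the topology of $\GG$.

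In this article we prove such a result. A compact open subset of $\GG$ is a central projection $p\in\C_0(\GG)$, and we impose no relation between $p$ and the coproduct. Our main theorem (Theorem \ref{main}) says that for every locally compact quantum group $\GG$ and every such $p\neq0$ there is a compact open quantum subgroup $\HH$ with
\[
\Delta(p)(\I_\HH\ot\I)=\I_\HH\ot p,\qquad \Delta(p)(\I\ot\I_\HH)=p\ot\I_\HH,\qquad \dim p\Linf(\GG/\HH)<\infty .
\]
So the existence of a compact open quantum subgroup is a property of the \cst-algebra $\C_0(\GG)$ alone, just as compactness is. We deduce that the central projections of a compact quantum group are polynomial functions, that the reduced \cst-algebra of a torsion-free discrete quantum group has no non-trivial central projections, and that totally disconnected coamenable quantum groups have arbitrarily small compact open quantum subgroups.

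The classical proof is short. The indicator function of a compact open set is uniformly continuous, so it moves by less than $1$ in the supremum norm under small translations, and therefore it does not move at all. Both steps break down for quantum groups. Unless $\GG$ is coamenable, the identity is not a point of $\C_0(\GG)$, and it is not clear that there are any small translations. When there are, the small sets are non-central projections, and the compression of a projection by such a set can be small without being zero. We overcome both problems by proving that positive central elements of $\C_0(\GG)$ are uniformly continuous with respect to non-zero \emph{central} projections (Theorem \ref{uniform}).

The proof combines a weak law of large numbers in tensor powers of the regular representation with a Cauchy--Schwarz estimate modelled on Haagerup's inequality for operators of the form $\sum a_i\ot\bar b_i$ \cite{Haagerup}. Together they show that the centre behaves as if $\GG$ were coamenable. The amenability of tensor categories with a unitary braiding, found by Longo and Roberts \cite{LR}, is an earlier phenomenon of the same kind. Centrality is essential throughout, and we do not address the existence of non-central group-like projections in algebraic quantum groups.

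The article is organised as follows. Section 1 fixes the notation and lists the facts we use. Section 2 contains the law of large numbers. In Section 3 we show that the autocorrelation of a central element attains the value it would have at the identity, and in Section 4 we deduce uniform continuity. The main theorem is proved in Section 5. Section 6 applies it to connected and to totally disconnected quantum groups, and shows by examples that its hypotheses cannot be relaxed.

\section{Notation and preliminaries}

Scalar products are linear on the right. We write $\omega_{\alpha,\beta}=\langle\alpha,\,\cdot\,\beta\rangle$ and $\omega_\beta=\omega_{\beta,\beta}$. A vector $\beta$ in a Hilbert space $\sK$ is identified with an operator $\CC\to\sK$, so that $(\id\ot\omega_{\alpha,\beta})(X)=(\I\ot\alpha^*)X(\I\ot\beta)$. The symbol $\ot$ denotes the minimal tensor product of \cst-algebras, $\wot$ the tensor product of von Neumann algebras, and $\sigma$ the flip. We use the leg notation, and in operator inequalities a scalar stands for the corresponding multiple of $\I$.

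\subsection{Locally compact quantum groups}

Throughout, $\GG$ is a locally compact quantum group in the sense of Kustermans and Vaes. We put $\sM=\Linf(\GG)$, and $\sA=\C_0(\GG)\subset\sM$ is the \emph{reduced} \cst-algebra. We follow the conventions of \cite{KV} and \cite{KV2}. Thus $\varphi$ is a left Haar weight, $\Nphi=\{x\in\sM:\varphi(x^*x)<\infty\}$, and $\Lambda:\Nphi\to\Ltwo(\GG)$ is the GNS map, with modular operator $\nabla$ and modular conjugation $J$. The corresponding objects for the dual $\hGG$ carry a hat. The left multiplicative unitary $W\in\sM\wot\Linf(\hGG)$ belongs to $\M(\sA\ot\mathcal{K}(\Ltwo(\GG)))$. The following facts are all contained in \cite{KV} and \cite{KV2}.

\begin{enumerate}
\item[(Q1)] We have $(\Delta\ot\id)(W)=W_{13}W_{23}$, and $(\omega\ot\id)(W^*)\Lambda(x)=\Lambda((\omega\ot\id)\Delta(x))$ for $\omega\in\sM_*$ and $x\in\Nphi$.
\item[(Q2)] The map $\omega\mapsto(\id\ot\omega)(W^*)$ is an injective homomorphism from $\Lone(\hGG)$ onto a dense subalgebra of $\sA$. Every $\omega\in\Lone(\hGG)$ is of the form $\omega_{\alpha,\beta}$.
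\item[(Q3)] The unitary antipode $R(x)=\hJ x^*\hJ$ is an involutive $*$-anti-automorphism of $\sM$ preserving $\sA$. We have $\Delta\circ R=\sigma\circ(R\ot R)\circ\Delta$ and $(\hJ\ot J)W(\hJ\ot J)=W^*$.
\item[(Q4)] Each of $\Delta(\sA)(\I\ot\sA)$ and $\Delta(\sA)(\sA\ot\I)$ spans a dense subspace of $\sA\ot\sA$.
\item[(Q5)] The weight $\varphi$ is faithful and densely finite on $\sA$. If $x\in\sA_+$ has finite weight and $\nu$ is a state on $\sA$, then $\varphi((\nu\ot\id)\Delta(x))=\varphi(x)$. If $\sN$ is a von Neumann algebra, $Y\in(\sM\wot\sN)_+$ and $\omega$ is a normal state on $\sM\wot\sN$, then (\cite[Proposition 3.1]{KV2})
\[
\varphi\big(\omega_{13}((\Delta\ot\id)(Y))\big)=\varphi\big((\id\ot\omega(\I\ot\cdot\,))(Y)\big).
\]
\item[(Q6)] For $e$ in the dense subspace $\hJ\widehat\Lambda(\mathcal{N}_{\widehat\varphi})$ and every $\beta\in\Ltwo(\GG)$ we have $(\id\ot\omega_{e,\beta})(W^*)\in\Nphi$.
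\end{enumerate}

The last statement expresses the fact that $\varphi$ is the dual weight of $\widehat\varphi$. Indeed, for such $e$ we have $|\omega_{e,\beta}(y^*)|\leq\mathrm{const}\,\|\widehat\Lambda(y)\|$ for all $y\in\mathcal{N}_{\widehat\varphi}$.

The quantum group $\GG$ is \emph{coamenable} if there is a character $\epsilon$ of $\sA$ with $(\epsilon\ot\id)\circ\Delta=(\id\ot\epsilon)\circ\Delta=\id$. This will be assumed only in Theorem \ref{td}.

\subsection{Central elements}

Since $\sA$ is weak$^*$-dense in $\sM$, a central element of $\sA$ is central in $\sM$. We need two simple lemmas.

\begin{lemma}\label{finite}
If $z\in\sA_+$ is central and $t>0$, then $\varphi((z-t)_+)<\infty$. In particular every central projection in $\sA$ has finite weight.
\end{lemma}

\begin{proof}
Choose $x\in\sA_+$ with $\varphi(x)<\infty$ and $\|x-z\|\leq t/2$. The spectral projection $q$ of $z$ for $(t,\infty)$ is central, and $x\geq qx\geq (t/2)q$. Hence $\varphi(q)<\infty$, and $(z-t)_+\leq\|z\|q$.
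\end{proof}

\begin{lemma}\label{annih}
If $P\in\sM\wot\sM$ commutes with $\Delta(\sM)$, then $\{x\in\sM:P(x\ot\I)=0\}=s\sM$ for a central projection $s\in\sM$.
\end{lemma}

\begin{proof}
The set is a weak$^*$-closed right ideal, so it equals $s\sM$ for a projection $s$. For $a,b\in\sM$ we have
\[
P\Delta(a)(\I\ot b)(s\ot\I)=\Delta(a)P(s\ot\I)(\I\ot b)=0 .
\]
By (Q4) it follows that $P(xs\ot\I)=0$ for all $x\in\sM$. So the ideal is two-sided and $s$ is central.
\end{proof}

\subsection{Open quantum subgroups}\label{open}

An \emph{open quantum subgroup} $\HH$ of $\GG$ is given by a normal surjective $*$-homomorphism $\Linf(\GG)\to\Linf(\HH)$ compatible with the coproducts. Its central support is denoted by $\I_\HH$. We use the following results of \cite[Lemma 4.2, Theorem 4.3 and Proposition 4.4]{KKS}. The projections $\I_\HH$ are exactly the non-zero central projections $h\in\sM$ that are \emph{group-like}, that is,
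\[
\Delta(h)(\I\ot h)=h\ot h .
\]
Such a projection belongs to $\M(\sA)$ and satisfies $R(h)=h$ and $\Delta(h)(h\ot\I)=h\ot h$. The quantum group $\HH$ is compact if and only if $\I_\HH\in\sA$.

The algebras of functions constant on the cosets of $\HH$ are
\begin{align*}
\Linf(\GG/\HH)&=\{x\in\sM:\Delta(x)(\I\ot\I_\HH)=x\ot\I_\HH\},\\
\Linf(\HH\backslash\GG)&=\{x\in\sM:\Delta(x)(\I_\HH\ot\I)=\I_\HH\ot x\}.
\end{align*}
They are von Neumann algebras, they are exchanged by $R$, and they grow when $\I_\HH$ decreases.

\begin{lemma}\label{meet}
If $\HH_1$ and $\HH_2$ are compact open quantum subgroups of $\GG$, then $\I_{\HH_1}\I_{\HH_2}$ is the support of a compact open quantum subgroup $\HH_1\cap\HH_2$.
\end{lemma}

\begin{proof}
Put $h_i=\I_{\HH_i}$. Then $h_1h_2$ is a central projection in $\sA$ satisfying the group-like equation, and we only have to see that it is non-zero. By Lemma \ref{finite} and (Q1),
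\[
(\id\ot\omega_{\Lambda(h_i)})(W^*)=(\id\ot\varphi)\big((\I\ot h_i)\Delta(h_i)\big)=\varphi(h_i)h_i .
\]
So $h_1$ and $h_2$ are images of states under the injective homomorphism in (Q2). The convolution of two states is a state, hence $h_1h_2\neq0$.
\end{proof}

\section{A law of large numbers for central elements}

In this section we show that a central element of $\sA$ can be measured with arbitrarily small variance in a suitable representation of $\GG$.

\begin{definition}
A \emph{pointed representation} of $\GG$ is a pair $(U,\beta)$, where $U\in\sM\wot\B(\sK)$ is a unitary with $(\Delta\ot\id)(U)=U_{13}U_{23}$ and $\beta\in\sK$ is a unit vector. It defines normal unital completely positive maps $\Phi:\B(\sK)\to\sM$ and $T:\sM\to\sM$ by
\[
\Phi(b)=(\id\ot\omega_\beta)\big(U(\I\ot b)U^*\big),\qquad T(x)=(\id\ot\omega_\beta)\big(U(x\ot\I)U^*\big).
\]
\end{definition}

For a classical group, $\Phi(b)(g)$ is the expectation of the observable $b$ in the state $U_g^*\beta$, and $T$ is the identity. In general $T$ fixes the centre of $\sM$.

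\begin{proposition}\label{lln}
Let $z\in\sA$ be central with $0\leq z\leq\I$, and let $\delta>0$. There exist a pointed representation $(U,\beta)$ on a Hilbert space $\sK$ and a self-adjoint $b\in\B(\sK)$ such that
\[
\|\Phi(b)-z\|\leq\delta,\qquad\|\Phi(b^2)-z^2\|\leq\delta .
\]
\end{proposition}

\begin{proof}
Let $0<t\leq1$. By (Q2) there are $\alpha,\beta_1\in\Ltwo(\GG)$ with $\|\beta_1\|=1$ such that $a=(\id\ot\omega_{\alpha,\beta_1})(W^*)$ satisfies $\|a-z^{1/2}\|\leq t$. Let $T_1$ be the map associated with $(W,\beta_1)$, and put
\[
E(x)=(\id\ot\omega_{\beta_1})\big(W(x\ot\alpha\alpha^*)W^*\big)=a^*xa,\qquad x\in\sM .
\]
As $z$ is central, $\|E(x)-zx\|\leq3t\|x\|$, and the contraction $T_1$ fixes $\I$, $z$ and $z^2$.

Take $\sK=\Ltwo(\GG)^{\ot n}$, $\beta=\beta_1^{\ot n}$ and $U=W_{01}W_{02}\cdots W_{0n}$, where $0$ labels the leg of $\sM$. This is a pointed representation. Let $b_i$ be the operator $\alpha\alpha^*$ acting on the $i$-th factor of $\sK$. Slicing the legs $n,n-1,\dots,1$ in turn gives
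\[
\Phi(b_i)=T_1^{i-1}(E(\I)),\qquad \Phi(b_ib_j)=T_1^{i-1}\circ E\circ T_1^{j-i-1}(E(\I))\quad(i<j).
\]
Each $y=T_1^m(E(\I))$ satisfies $\|y-z\|\leq3t$. Hence $\|y\|\leq4$ and $\|E(y)-z^2\|\leq15t$. So $\|\Phi(b_i)-z\|\leq3t$ for all $i$, and $\|\Phi(b_ib_j)-z^2\|\leq15t$ for $i\neq j$. For $b=\frac1n\sum_ib_i$ we obtain
\[
\|\Phi(b)-z\|\leq3t,\qquad\|\Phi(b^2)-z^2\|\leq15t+\frac{\|\alpha\|^4+1}{n}.
\]
It remains to choose first $t$ small and then $n$ large.
\end{proof}

A measurement that determines $z$ also determines its translates. As a result the range of $T$ almost commutes with them.

\begin{corollary}\label{commute}
For the pointed representation of Proposition \ref{lln} and every $x\in\sM$,
\[
\big\|[\,T(x)\ot\I,\Delta(z)\,]\big\|\leq2\sqrt{3\delta}\,\|x\| .
\]
\end{corollary}

\begin{proof}
The isometry $V=U^*(\I\ot\beta)$ satisfies $\Phi(b)=V^*(\I\ot b)V$ and $T(x)=V^*(x\ot\I)V$. Therefore
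\[
\|(\I\ot b)V-Vz\|^2=\|\Phi(b^2)-2z\Phi(b)+z^2\|\leq3\delta .
\]
Apply $\Delta\ot\id$, noting that $(\Delta\ot\id)(V)=U_{23}^*V_{13}$, and multiply on the left by $U_{23}$. With $X=U(\I\ot b)U^*$ this gives
\[
\|X_{23}V_{13}-V_{13}\Delta(z)\|\leq\sqrt{3\delta}.
\]
Write $x_1=x\ot\I\ot\I$, so that $T(x)\ot\I=V_{13}^*x_1V_{13}$. Since $X$ and $z$ are self-adjoint, $(T(x)\ot\I)\Delta(z)$ is within $\sqrt{3\delta}\|x\|$ of $V_{13}^*x_1X_{23}V_{13}$, and $\Delta(z)(T(x)\ot\I)$ is within the same distance of $V_{13}^*X_{23}x_1V_{13}$. These two operators are equal.
\end{proof}

\section{The autocorrelation of a central element}\label{sec:auto}

For a function $z\geq0$ of norm one in $L^2(G)$, the autocorrelation $g\mapsto\int z(gy)z(y)\,dy$ equals $1$ at the identity. In the reduced algebra of a quantum group the norm of an autocorrelation can be smaller than $1$; this is Kesten's phenomenon. The aim of this section is to show that it does not occur for central elements of $\sA$.

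We fix a non-zero central element $z\in\sA$ with $0\leq z\leq\I$ and $\varphi(z)<\infty$, and we scale $\varphi$ so that $\varphi(z^2)=1$. Then $\varphi_z=\varphi(z\,\cdot\,)$ is a normal positive functional on $\sM$. The unit vector $\xi=\Lambda(z)$ satisfies $J\xi=\xi$, because $z$ is central and self-adjoint. Define
\[
L(x)=(\id\ot\varphi_z)\Delta(x)\quad(x\in\sM),\qquad f=L(z).
\]
By (Q1) we have
\begin{equation}\label{Lformula}
\omega(L(x))=\langle\xi,(\omega\ot\id)(W^*)\Lambda(x)\rangle,\qquad \omega\in\sM_*,\ x\in\Nphi .
\end{equation}

\begin{lemma}\label{fprop}
We have $f\in\sA$, $0\leq f\leq\I$ and $R(f)=f$.
\end{lemma}

\begin{proof}
Clearly $f\geq0$. By \eqref{Lformula}, $f=(\id\ot\omega_\xi)(W^*)$, so $f\in\sA$ and $\|f\|\leq1$. As $J\xi=\xi$, (Q3) gives $R(f)=\hJ f\hJ=(\id\ot\omega_\xi)(W)=f^*=f$.
\end{proof}

On $\mathcal{D}=\Nphi\cap\Nphi^*$ we consider the sesquilinear form
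\[
(y\,|\,x)=\langle J\Lambda(y^*),\Lambda(x)\rangle=\langle\nabla^{1/2}\Lambda(y),\Lambda(x)\rangle .
\]
The second expression shows that it is positive, and the first that
\begin{equation}\label{formbound}
|(y\,|\,x)|\leq\|\Lambda(y^*)\|\,\|\Lambda(x)\| .
\end{equation}

\begin{lemma}\label{form}
Let $\alpha,\beta\in\Ltwo(\GG)$ and $y=(\omega_{\hJ\alpha,\hJ\beta}\ot\id)\Delta(z)$. Then $y\in\mathcal{D}$ and
\[
(y\,|\,x)=\omega_{\alpha,\beta}(L(x))\quad(x\in\mathcal{D}),\qquad (y\,|\,y)=(\omega_{\hJ\alpha,\hJ\beta}\ot\omega_{\alpha,\beta})\Delta(f).
\]
\end{lemma}

\begin{proof}
We have $y^*=(\omega_{\hJ\beta,\hJ\alpha}\ot\id)\Delta(z)$, so $y\in\mathcal{D}$ by (Q1). Using (Q1), (Q3) and $J\xi=\xi$ we get
\[
J\Lambda(y^*)=J(\omega_{\hJ\beta,\hJ\alpha}\ot\id)(W^*)J\xi=(\omega_{\beta,\alpha}\ot\id)(W)\xi=\big((\omega_{\alpha,\beta}\ot\id)(W^*)\big)^*\xi .
\]
The first formula now follows from \eqref{Lformula}. It implies the second, since by coassociativity $L(y)=(\omega_{\hJ\alpha,\hJ\beta}\ot\id)\Delta(f)$.
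\end{proof}

The next estimate turns any measurement of $z$ into a lower bound for $\|f\|$. Its proof follows the pattern of Haagerup's inequality \cite{Haagerup}.

\begin{proposition}\label{CS}
Let $(U,\beta)$ be a pointed representation on $\sK$, and let $b\in\B(\sK)$ be self-adjoint with $\varphi(\Phi(b^2))<\infty$. Then
\[
\varphi_z(\Phi(b))^2\leq\|f\|\;\varphi(\Phi(b^2)).
\]
\end{proposition}

\begin{proof}
Put $X=U(\I\ot b)U^*$. Choose a unit vector $\eta\in\Ltwo(\GG)$ and let $\zeta=U(\eta\ot\beta)$. For $m=1,2$ we have $(\Delta\ot\id)(X^m)=U_{13}X^m_{23}U_{13}^*$, and so
\begin{equation}\label{slice}
(\omega_\zeta)_{13}\big((\Delta\ot\id)(X^m)\big)=(\id\ot\omega_\beta)(X^m)=\Phi(b^m).
\end{equation}
Write $\zeta=\sum_is_i\,e_i\ot u_i$ with $s_i>0$ and with finite or countable orthonormal families $(e_i)$ and $(u_i)$. Let $X_{ij}=(\id\ot\omega_{u_i,u_j})(X)\in\sM$, so that $X_{ij}^*=X_{ji}$.

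We have $\sum_iX_{ij}^*X_{ij}\leq(\id\ot\omega_{u_j})(X^2)$ and $\omega_\zeta(\I\ot\cdot\,)=\sum_js_j^2\omega_{u_j}$. Hence (Q5) and \eqref{slice} with $m=2$ give
\[
\sum_{i,j}s_j^2\,\varphi(X_{ij}^*X_{ij})\leq\varphi\big((\id\ot\omega_\zeta(\I\ot\cdot\,))(X^2)\big)=\varphi(\Phi(b^2)).
\]
In particular $X_{ij}\in\mathcal{D}$, and by \eqref{formbound}
\begin{equation}\label{first}
\sum_{i,j}s_is_j(X_{ij}\,|\,X_{ij})\leq\frac12\sum_{i,j}\Big(s_i^2\|\Lambda(X_{ji})\|^2+s_j^2\|\Lambda(X_{ij})\|^2\Big)\leq\varphi(\Phi(b^2)).
\end{equation}

Next let $y_{ij}=(\omega_{\hJ e_i,\hJ e_j}\ot\id)\Delta(z)$ and $\zeta_N=\sum_{i\leq N}s_i\,\hJ e_i\ot e_i$. As $\|\zeta_N\|\leq1$, Lemma \ref{form} gives
\begin{equation}\label{second}
\sum_{i,j\leq N}s_is_j(y_{ij}\,|\,y_{ij})=\langle\zeta_N,\Delta(f)\zeta_N\rangle\leq\|f\| .
\end{equation}
Finally, applying $\varphi_z$ to \eqref{slice} with $m=1$ and using Lemma \ref{form} once more,
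\[
\varphi_z(\Phi(b))=\langle\zeta,(L\ot\id)(X)\zeta\rangle=\lim_N\sum_{i,j\leq N}s_is_j\,\omega_{e_i,e_j}(L(X_{ij}))=\lim_N\sum_{i,j\leq N}s_is_j(y_{ij}\,|\,X_{ij}).
\]
The assertion follows from \eqref{first}, \eqref{second} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{theorem}\label{normone}
We have $\|f\|=1$.
\end{theorem}

\begin{proof}
The observable of Proposition \ref{lln} need not be integrable, so we add one more tensor factor to cut it off. Fix a unit vector $\beta_0\in\Ltwo(\GG)$. Let $e_1,\dots,e_r$ be orthonormal vectors in the dense subspace of (Q6), and let $q$ be the projection onto their span. Put $a_i=(\id\ot\omega_{e_i,\beta_0})(W^*)$ and
\[
w=\sum_ia_i^*a_i=(\id\ot\omega_{\beta_0})\big(W(\I\ot q)W^*\big).
\]
Then $0\leq w\leq\I$ and $\varphi(w)<\infty$.

Let $\delta>0$ and take $(U,\beta)$ and $b$ from Proposition \ref{lln}. The pair $(W_{12}U_{13},\beta_0\ot\beta)$ is a pointed representation on $\Ltwo(\GG)\ot\sK$, and its map $\Phi'$ satisfies $\Phi'(q\ot c)=\sum_ia_i^*\Phi(c)a_i$ for $c\in\B(\sK)$. Since $z$ is central, the operator $b'=q\ot b$ satisfies
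\[
\Phi'(b')\geq(z-\delta)w,\qquad\Phi'(b'^2)\leq(z^2+\delta)w .
\]
Thus $\varphi_z(\Phi'(b'))\geq\varphi(z^2w)-\delta\varphi(z)$ and $\varphi(\Phi'(b'^2))\leq1+\delta\varphi(w)$. We apply Proposition \ref{CS} and let $\delta\to0$, keeping $w$ fixed. This gives $\varphi(z^2w)^2\leq\|f\|$. As $q$ increases to $\I$ so does $w$, and $\varphi(z^2w)$ tends to $\varphi(z^2)=1$.
\end{proof}

\section{Central elements are uniformly continuous}

Until Theorem \ref{uniform} we keep the assumptions and notation of Section \ref{sec:auto}. Put
\[
k=\I-f,\qquad D=\Delta(z)-\I\ot z .
\]
Classically $D(g,y)=z(gy)-z(y)$, and $k(g)$ is half the squared $L^2$-distance between $z$ and its translate by $g$. We have $k\geq0$ and $R(k)=k$, the element $D$ is self-adjoint and commutes with $\Delta(\sM)$, and
\begin{equation}\label{kD}
k=-(\id\ot\varphi_z)(D).
\end{equation}
By Theorem \ref{normone} the spectrum of $k$ contains $0$. We first show that $k$ controls $D$ in the operator order. We then replace $k$ by an element with the same properties which commutes with $D$.

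\begin{lemma}\label{dominate}
For every $\eps>0$ there is $c_\eps>0$ such that $|D|\leq\eps+c_\eps\,k\ot\I$.
\end{lemma}

\begin{proof}
Let $\mathcal{S}$ be the set of states $\nu$ on $\sA$ with $\nu(f)=1$. We claim that
\begin{equation}\label{fixed}
(\nu\ot\id)\Delta(z)=z,\qquad\nu\in\mathcal{S}.
\end{equation}
Indeed, $y=(\nu\ot\id)\Delta(z)$ is a positive element of $\sA$ with $\varphi(zy)=\nu(f)=1$. By the Kadison inequality and (Q5), $\varphi(y^2)\leq\varphi(z^2)=1$. Hence $\varphi((y-z)^2)\leq0$ and $y=z$.

Let $\delta=\eps/3$. By (Q2) we can fix $\alpha\in\Ltwo(\GG)$ such that, with $w_\beta=(\id\ot\omega_{\beta,\alpha})(W)$, the set
\[
\mathcal{B}=\{\beta\in\Ltwo(\GG):\|w_\beta-z\|\leq\delta\}
\]
is non-empty. It is closed and convex. For $\nu\in\mathcal{S}$ consider the contraction $\lambda_\nu=(\nu\ot\id)(W)$. By (Q1) we have $(\nu\ot\id)\Delta(w_\beta)=w_{\lambda_\nu^*\beta}$, so \eqref{fixed} implies $\lambda_\nu^*\mathcal{B}\subset\mathcal{B}$. As in the ergodic theorem of Alaoglu and Birkhoff \cite{AB}, the unique element $\beta\in\mathcal{B}$ of minimal norm is therefore fixed by all $\lambda_\nu^*$. We use this $\beta$ from now on, and put
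\[
g=(\I\ot\beta^*)(W-\I)(W^*-\I)(\I\ot\beta)=2\|\beta\|^2-(\id\ot\omega_\beta)(W+W^*)\in\sA+\CC\I .
\]

A state on $\sA+\CC\I$ that vanishes at $k$ restricts to an element of $\mathcal{S}$, and so it vanishes at $g$. It follows that for each $t>0$ there is $c>0$ with
\begin{equation}\label{gk}
g\leq t+ck .
\end{equation}
Otherwise there would be states $\nu_n$ with $\nu_n(g)>t+n\nu_n(k)$, and a weak$^*$ cluster point $\nu$ would satisfy $\nu(k)=0$ and $\nu(g)\geq t$.

Now consider
\[
D_0=\Delta(w_\beta)-\I\ot w_\beta=(\I\ot\I\ot\beta^*)(W_{13}-\I)W_{23}(\I\ot\I\ot\alpha).
\]
Then $D_0D_0^*\leq\|\alpha\|^2g\ot\I$ and $\|D-D_0\|\leq2\delta$. Hence $D^2\leq8\delta^2+2\|\alpha\|^2g\ot\I$. Using \eqref{gk} with $t$ small enough we obtain $D^2\leq\eps^2+c'k\ot\I$ for some $c'>0$. The square root is operator monotone, so
\[
|D|\leq(\eps^2+c'k)^{1/2}\ot\I\leq\eps+\frac{c'}{2\eps}\,k\ot\I .\qedhere
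\]
\end{proof}

The next lemma says that the maps $T$ neither destroy this estimate nor make $k$ much larger, uniformly over all pointed representations. The second statement rests on the symmetry $R(k)=k$, which replaces any assumption on the modular structure of $\GG$.

\begin{lemma}\label{twosided}
For every pointed representation $(U,\beta)$ and every $\eps>0$ we have
\begin{enumerate}
\item $|D|\leq\eps+c_\eps\,T(k)\ot\I$;
\item $T(k)\leq\varphi(z)(\eps+c_\eps k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $|D|_{12}$ commutes with $(\Delta\ot\id)(U)=U_{13}U_{23}$, and $k_1=k\ot\I\ot\I$ commutes with $U_{23}$. So by Lemma \ref{dominate}
\[
|D|_{12}=U_{13}U_{23}|D|_{12}U_{23}^*U_{13}^*\leq\eps+c_\eps U_{13}k_1U_{13}^* .
\]
Applying $\omega_\beta$ to the third leg gives (1).

For (2) we use the $*$-anti-automorphism $\sigma\circ(R\ot R)$ of $\sM\wot\sM$. It preserves the order and maps $D$ to $D'=\Delta(R(z))-R(z)\ot\I$. Since $R(k)=k$, Lemma \ref{dominate} and \eqref{kD} become
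\[
-D'\leq\eps+c_\eps\,\I\ot k,\qquad k=-(\mu\ot\id)(D'),
\]
where $\mu=\varphi_z\circ R$ is a normal positive functional of norm $\varphi(z)$. The element $R(z)$ is central, so $D'_{12}$ also commutes with $U_{13}U_{23}$. As $k_2=\I\ot k\ot\I$ commutes with $U_{13}$, we get
\[
-U_{23}D'_{12}U_{23}^*=-U_{13}^*D'_{12}U_{13}\leq\eps+c_\eps k_2 .
\]
Applying $\mu\ot\id\ot\omega_\beta$ gives (2).
\end{proof}

We can now prove the uniform continuity theorem.

\begin{theorem}\label{uniform}
Let $\GG$ be a locally compact quantum group and let $z\in\C_0(\GG)$ be positive and central. For every $\eps>0$ there is a non-zero central projection $s\in\Linf(\GG)$ such that
\[
\big\|(\Delta(z)-\I\ot z)(s\ot\I)\big\|\leq\eps .
\]
\end{theorem}

\begin{proof}
We may assume that $\|z\|=1$. The elements $(z-t)_+$ converge to $z$ in norm as $t\to0$, so by Lemma \ref{finite} we may also assume that $\varphi(z)<\infty$. We are then in the setting used above.

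Let $T_n$ be the map associated with the pointed representation of Proposition \ref{lln} for $\delta=1/n$, and let $k_\infty\in\sM_+$ be a weak$^*$ cluster point of the bounded sequence $(T_n(k))$. By Corollary \ref{commute}, $k_\infty\ot\I$ commutes with $\Delta(z)$, and therefore with $D$. The inequalities of Lemma \ref{twosided} pass to the limit. Thus for all $t>0$
\begin{equation}\label{limit}
|D|\leq t+c_t\,k_\infty\ot\I,\qquad k_\infty\leq\varphi(z)(t+c_tk).
\end{equation}
The spectrum of $k$ contains $0$, so the second inequality shows that the bottom of the spectrum of $k_\infty$ is at most $\varphi(z)t$. As $t$ is arbitrary, the spectrum of $k_\infty$ contains $0$.

Take $t=\eps/2$, and let $s_0$ be the spectral projection of $k_\infty$ for $[0,t/c_t]$. Then $s_0\neq0$ and $s_0\ot\I$ commutes with $D$. The first inequality in \eqref{limit} gives $|D|(s_0\ot\I)\leq\eps$. Hence $P(s_0\ot\I)=0$, where $P$ is the spectral projection of $|D|$ for $(\eps,\infty)$. Since $P$ commutes with $\Delta(\sM)$, Lemma \ref{annih} provides a central projection $s\geq s_0$ with $P(s\ot\I)=0$. Finally $\|D(s\ot\I)\|=\|D(\I-P)(s\ot\I)\|\leq\eps$.
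\end{proof}

\section{Compact open sets are finite unions of cosets}

In this section we prove the main theorem. As in the classical case, the subgroup is found as a stabiliser.

\begin{proposition}\label{stab}
Let $p\in\sA$ be a non-zero central projection. There is a compact open quantum subgroup $\HH$ of $\GG$ such that $p\in\Linf(\HH\backslash\GG)$.
\end{proposition}

\begin{proof}
By Lemma \ref{finite} we can use the notation of Sections 3 and 4 with $z=p$, so that $\varphi(p)=1$. By Lemma \ref{annih} there is a central projection $h\in\sM$ with
\[
\{x\in\sM:D(x\ot\I)=0\}=h\sM .
\]
In particular
\begin{equation}\label{inv}
\Delta(p)(h\ot\I)=h\ot p .
\end{equation}
The element $D$ is a difference of two commuting projections, so $D^2$ is a projection. Theorem \ref{uniform} gives a non-zero central projection $s$ with $\|D(s\ot\I)\|\leq1/2$. Then $D^2(s\ot\I)$ is a projection of norm less than $1$, hence zero. Therefore $h\geq s$ and $h\neq0$.

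We next check that $h$ is the projection onto the kernel of $k$. By \eqref{kD} we have $kh=0$. Conversely, $D^2+2\Delta(p)(\I\ot p)=\Delta(p)+\I\ot p$, so left invariance gives
\[
\varphi\big((\omega_\eta\ot\id)(D^2)\big)=2\,\omega_\eta(k),\qquad\eta\in\Ltwo(\GG).
\]
If $k\eta=0$, faithfulness of $\varphi$ implies that $D$ vanishes on $\eta\ot\Ltwo(\GG)$. So the kernel projection of $k$ belongs to $h\sM$, which proves the claim. Since $R(k)=k$, it follows that $R(h)=h$.

By coassociativity and \eqref{inv},
\[
(\Delta\ot\id)(D)(h\ot\I\ot\I)=(\id\ot\Delta)\big(\Delta(p)(h\ot\I)\big)-h\ot\I\ot p=h\ot D .
\]
Applying $\varphi_p$ to the last leg we obtain $\Delta(k)(h\ot\I)=h\ot k$. Passing to kernel projections in $h\sM\wot\sM$ gives $\Delta(h)(h\ot\I)=h\ot h$, and applying $\sigma\circ(R\ot R)$ shows that $h$ is group-like.

By the results recalled in Subsection \ref{open}, $h=\I_\HH$ for an open quantum subgroup $\HH$, and $h\in\M(\sA)$. As $h=hf$ and $f\in\sA$, we have $h\in\sA$, so $\HH$ is compact. Equation \eqref{inv} says that $p\in\Linf(\HH\backslash\GG)$.
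\end{proof}

It remains to see that only finitely many cosets are involved. For a compact open quantum subgroup $\HH$ we put
\[
\omega_\HH=\varphi(\I_\HH\,\cdot\,)/\varphi(\I_\HH),\qquad E_\HH=(\id\ot\omega_\HH)\circ\Delta .
\]
The map $E_\HH$ is normal, it preserves $\sA$ by (Q4), and it fixes $\Linf(\GG/\HH)$ pointwise. The equality $\I_\HH\ot\I_\HH=\Delta(\I_\HH)(\I_\HH\ot\I)$ and left invariance give $\I_\HH E_\HH(y)=\omega_\HH(y)\I_\HH$ for $y\in\sM$. Together with $\Delta\circ E_\HH=(\id\ot E_\HH)\circ\Delta$, this shows that the range of $E_\HH$ is $\Linf(\GG/\HH)$.

\begin{proposition}\label{findim}
Let $\HH$ be a compact open quantum subgroup of $\GG$, and let $p\in\sA$ be a non-zero central projection belonging to $\Linf(\GG/\HH)$. Then $p\Linf(\GG/\HH)$ is a finite-dimensional $*$-subalgebra of $\sA$.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{sec:auto} with $z=\I_\HH$, so that $L=E_\HH$. By Lemma \ref{finite} we have $p\sM\subset\mathcal{D}$, and by \eqref{formbound}
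\[
|(y\,|\,x)|\leq\varphi(p)\|y\|\|x\|,\qquad x,y\in p\sM .
\]
By (Q4) there are $a_1,\dots,a_n\in\sA$ and $b_1,\dots,b_n\in p\sA$ such that
\[
\Big\|(\I\ot p)\Delta(\I_\HH)-\sum_ia_i\ot b_i\Big\|\leq\frac1{2\varphi(p)} .
\]
Let $x\in p\Linf(\GG/\HH)$ satisfy $(b_i\,|\,x)=0$ for all $i$. Let $\alpha,\beta$ be unit vectors and $y=(\omega_{\hJ\alpha,\hJ\beta}\ot\id)\Delta(\I_\HH)$. As $L(x)=x$ and $JpJ=p$, Lemma \ref{form} gives
\[
\langle\alpha,x\beta\rangle=(y\,|\,x)=(py\,|\,x).
\]
The element $py$ is within $1/(2\varphi(p))$ of the span of the $b_i$, so $|\langle\alpha,x\beta\rangle|\leq\|x\|/2$. Hence $x=0$, and $\dim p\Linf(\GG/\HH)\leq n$. The subspace $pE_\HH(\sA)$ of $\sA$ is weak$^*$-dense in this finite-dimensional algebra, so it is all of it.
\end{proof}

\begin{theorem}\label{main}
Let $\GG$ be a locally compact quantum group and let $p\in\C_0(\GG)$ be a non-zero central projection. There is a compact open quantum subgroup $\HH$ of $\GG$ such that
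\[
p\in\Linf(\HH\backslash\GG)\cap\Linf(\GG/\HH),
\]
and the algebra $p\Linf(\GG/\HH)$ is finite-dimensional.
\end{theorem}

\begin{proof}
Proposition \ref{stab}, applied to $p$ and to $R(p)$, gives compact open quantum subgroups $\HH_1$ and $\HH_2$ with $p\in\Linf(\HH_1\backslash\GG)$ and $p\in\Linf(\GG/\HH_2)$. Take $\HH=\HH_1\cap\HH_2$, as in Lemma \ref{meet}, and apply Proposition \ref{findim}.
\end{proof}

The unital ideals of $\sA$ are the ideals $p\sA$ with $p$ a central projection. So we have the following immediate consequence.

\begin{corollary}\label{exists}
A locally compact quantum group $\GG$ has a compact open quantum subgroup if and only if the \cst-algebra $\C_0(\GG)$ has a non-zero unital ideal.
\end{corollary}

\begin{example}
For a classical group, Theorem \ref{main} is van Dantzig's theorem. Let now $\GG=\widehat{G}$ be the dual of a locally compact group. By \cite[Corollary 7.4]{KKS} the compact open quantum subgroups of $\GG$ are the duals of the quotients $G/K$, where $K$ is a compact open normal subgroup. In this case the theorem says that every non-zero central projection of $\cst_r(G)$ lies in $\cst(K)$ for such a subgroup $K$.
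\end{example}

\section{Connected and totally disconnected quantum groups}

A compact group is connected if and only if it has no proper open subgroup. Our first application is the quantum version of this statement. We write $\mathrm{Pol}(\GG)$ for the span of the matrix coefficients of the finite-dimensional representations of a compact quantum group $\GG$.

\begin{theorem}\label{connected}
Let $\GG$ be a compact quantum group. Every central projection in the reduced \cst-algebra $\C(\GG)$ belongs to $\mathrm{Pol}(\GG)$. Moreover the following are equivalent:
\begin{enumerate}
\item the only central projections in $\C(\GG)$ are $0$ and $\I$;
\item $\GG$ has no proper open quantum subgroup.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\HH$ be an open quantum subgroup. Then $\I_\HH\in\M(\sA)=\sA$, which shows that (1) implies (2). By Proposition \ref{findim} with $p=\I$, the algebra $\Linf(\GG/\HH)$ is finite-dimensional. As $\Delta$ maps it into $\sM\ot\Linf(\GG/\HH)$, it consists of coefficients of a finite-dimensional representation, and so it is contained in $\mathrm{Pol}(\GG)$.

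By Theorem \ref{main} each central projection lies in one of these algebras, which proves the first assertion. If (2) holds, the only such algebra is $\{x:\Delta(x)=x\ot\I\}=\CC\I$, and (1) follows.
\end{proof}

Following Meyer \cite{Meyer}, the dual of a compact quantum group $\GG$ is called \emph{torsion-free} if every finite-dimensional \cst-algebra with an action of $\GG$ is equivariantly Morita equivalent to a direct sum of copies of $\CC$ with the trivial action. The Kadison--Kaplansky property can fail in this generality: the dual of $SU_q(2)$, $0<q<1$, is torsion-free, and $\C(SU_q(2))$ has many projections. Its central version always holds.

\begin{corollary}
If $\GG$ is a compact quantum group with torsion-free dual, then the only central projections in $\C(\GG)$ are $0$ and $\I$.
\end{corollary}

\begin{proof}
Let $\HH$ be an open quantum subgroup. The action of $\GG$ on the finite-dimensional algebra $\Linf(\GG/\HH)$ is ergodic, so by torsion-freeness this algebra is a full matrix algebra. It contains the non-zero central projection $\I_\HH$. Hence $\I_\HH=\I$, and Theorem \ref{connected} applies.
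\end{proof}

We turn to the opposite extreme. A locally compact space is totally disconnected exactly when every open set is a union of compact open sets. This suggests the following definition, which involves only the \cst-algebra.

\begin{definition}
A locally compact quantum group $\GG$ is \emph{totally disconnected} if every closed two-sided ideal of $\C_0(\GG)$ is generated by the central projections it contains.
\end{definition}

\begin{theorem}\label{td}
Let $\GG$ be a totally disconnected coamenable locally compact quantum group with counit $\epsilon$. Its compact open quantum subgroups form a non-empty directed set under reverse inclusion, and
\[
\lim_\HH\|(a-\epsilon(a))\I_\HH\|=0,\qquad a\in\C_0(\GG).
\]
Moreover $\C_0(\GG)$ is the closure of the directed union of the finite-dimensional algebras $p\Linf(\GG/\HH)$ of Proposition \ref{findim}.
\end{theorem}

\begin{proof}
By Corollary \ref{exists} there is a compact open quantum subgroup $\HH_0$, and directedness follows from Lemma \ref{meet}. Applying $\epsilon\ot\id$ to the group-like equation shows that $\epsilon(\I_{\HH_0})=1$.

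Let $a\in\sA$ and $\delta>0$. The element $a_0=a-\epsilon(a)\I_{\HH_0}$ lies in $\ker\epsilon$, so there is a central projection $p\in\ker\epsilon$ with $\|a_0-pa_0\|\leq\delta$. By Theorem \ref{main}, for all sufficiently small $\HH\subset\HH_0$ we have $\Delta(p)(\I_\HH\ot\I)=\I_\HH\ot p$. Applying $\id\ot\epsilon$ gives $p\I_\HH=0$. Hence $\|(a-\epsilon(a))\I_\HH\|=\|a_0\I_\HH\|\leq\delta$, which proves the limit formula.

It follows that $\omega_\HH\to\epsilon$ pointwise on $\sA$. Since $\Delta(a)(\I\ot\I_{\HH_0})\in\sA\ot\sA$, we get for $\HH\subset\HH_0$
\[
E_\HH(a)=(\id\ot\omega_\HH)\big(\Delta(a)(\I\ot\I_{\HH_0})\big)\longrightarrow a
\]
in norm. The central projections form an approximate unit of $\sA$, and by Theorem \ref{main} each of them lies in $\Linf(\GG/\HH)$ for all sufficiently small $\HH$. So the algebras $p\Linf(\GG/\HH)$ form a directed family, and the elements $pE_\HH(a)$ of these algebras approximate $a$.
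\end{proof}

We end by showing that the hypotheses above are needed.

\begin{remark}
Let $\GG$ be the dual of $PSL(2,\RR)$. It is not compact, and by \cite[Corollary 7.4]{KKS} it has no proper open quantum subgroup. Each discrete series representation gives a direct summand of $\C_0(\GG)=\cst_r(PSL(2,\RR))$ isomorphic to the compact operators. Thus $\C_0(\GG)$ has non-zero projections, and its multiplier algebra has non-trivial central projections. In Theorem \ref{main} one can therefore neither drop centrality nor pass to the multiplier algebra.

The reduced algebra cannot be replaced by the universal one either. If $\Gamma$ is an infinite torsion-free discrete group with property (T), then $\widehat\Gamma$ has no proper open quantum subgroup, while the Kazhdan projection is a non-trivial central projection in $\cst(\Gamma)$.

Finally, coamenability is needed in Theorem \ref{td}. The reduced \cst-algebra of the free group on two generators is simple and unital, so the dual of this group is totally disconnected in our sense. It has no proper open quantum subgroup.
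\end{remark}

\end{document}
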